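\documentclass[a4paper,10pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title{The Brauer-Chen algebra at $\delta=\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of Andreou's theorem on the generic Brauer-Chen algebra of a complex reflection group: the algebra is split-semisimple, its simple modules are parametrized by admissible pairs, and its dimension is a sum over admissible collections of hyperplanes. When the generators $e_H$ are divided by the loop parameter $\delta$, they become commuting idempotents at $\delta=\infty$. The limit is a quotient of a product of matrix algebras over group algebras. We write down an isomorphism from the generic algebra to this limit, and read off all parts of the theorem from it.
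\end{abstract}

\maketitle

\section{Introduction}

\subsection{Some history and motivation}

The Brauer algebra dates from 1937 \cite{Br}, and its generic structure was found by Wenzl in 1988 \cite{W}. In 2007, Cohen, Frenk and Wales \cite{CFW} extended the definition and the structure theory to the Coxeter groups of type ADE. In 2011, Chen \cite{Ch} attached an algebra of this kind to every complex reflection group $W$. In 2019, Marin \cite{Ma} dropped one of Chen's relations, named the result the Brauer-Chen algebra, and determined the generic representations of its first non-trivial quotient.

In 2024, Andreou \cite{An} settled the generic case for all $W$. He constructed and classified the simple modules \cite[4.22, 4.25, 4.28]{An}, proved semisimplicity, and computed the dimension \cite[5.17]{An}. We know of no other proof in this generality. The recent work of Liu and Luan \cite{LL} concerns a different question: it finds, type by type, the numerical parameters at which various Brauer algebras of Coxeter type are semisimple.

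The proof in \cite{An} has three stages. First, arbitrary modules are analysed by means of maximal collections of hyperplanes and a degree function. Next, candidates for the simple modules are constructed, which takes a long rearrangement of sums over pairs of reflections. Finally, the sum of the squares of their dimensions is matched with an upper bound coming from a chain of ideals.

\subsection{Overview of the proof}

We reprove these results (Theorems \ref{th:simple} and \ref{th:semisimple}) by means of one isomorphism (Theorem \ref{th:iso}). After the rescaling $f_H=e_H/\delta$, the quadratic relations of the algebra say that $f_H$ is idempotent, and that two of the $f_H$ either commute or have products of order $1/\delta$. At $\delta=\infty$ we are thus left with commuting idempotents permuted by a finite group. This suggests an algebra $L$, whose representation theory is immediate from Maschke's theorem. We define a homomorphism from the Brauer-Chen algebra to $L$, and see that it is bijective by setting $1/\delta=0$.

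The first and third stages above are then not needed. What remains of the second is the check that our homomorphism respects the relations. Here we express the images of all the $e_H$ through a single element $g\in L$ which commutes with $W$, and the hard case becomes the one-line identity \eqref{eq:key}. We use no result of \cite{An}. The case-by-case calculations for irreducible groups and the study of freeness, which are applications of the theorem in \cite{An}, are not revisited.

Several ingredients come from earlier work. The notion of admissibility, the sets $\Rel(B)$, formula \eqref{eq:eps} and the averaging with weights $1/|B\setminus sB|$ in Lemma \ref{lem:g} are Andreou's \cite[\S 4.2]{An}. Identity \eqref{eq:key} plays the part of the change of variables that ends his computation. Leading terms in $\delta$ are used, inside modules, in \cite{Ma} and \cite{An}. Comparing a generic algebra with a semisimple specialization is the idea of Tits' deformation theorem \cite[\S 7.4]{GP}, and a rescaled limit of the partition algebra at infinite loop parameter appears in work of Gabriel \cite{Ga}. The passage from commuting idempotents to matrices over group algebras is standard for inverse semigroup algebras \cite{St}.

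\section{Preliminaries}

\subsection{Complex reflection groups}

Let $W$ be a finite group generated by (pseudo-)reflections of a finite dimensional complex vector space, on which we fix a $W$-invariant positive definite hermitian form. We write $\mathcal R$ for the set of reflections in $W$, $H_s=\ker(s-1)$ for $s\in\mathcal R$, and $\mathcal H=\{H_s\mid s\in\mathcal R\}$. The letters $a,b,c,d$ always stand for elements of $\mathcal H$. A \emph{root} of $a$ is a non-zero vector of $a^\perp$.

\subsection{Transverse hyperplanes}

\begin{definition}
Two distinct hyperplanes $a,b$ are \emph{transverse}, written $a\pitchfork b$, if no third element of $\mathcal H$ contains $a\cap b$. We write $a\not\pitchfork b$ if they are \emph{distinct} and not transverse. We denote by $\mathcal C$ the set of all subsets of $\mathcal H$, including the empty one, whose elements are pairwise transverse. For $B\in\mathcal C$, the notation $a\pitchfork B$ means that $a\pitchfork b$ for all $b\in B$, and $\Stab(B)$ is the stabilizer of $B$ in $W$.
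\end{definition}

The next lemma contains all the geometry that we need. It is known (see \cite[\S 2.2 and 4.20]{An}, and \cite[Lemma 5.4]{Ch} for the first part), and we include a proof.

\begin{lemma}\label{lem:geom}
Let $s\in\mathcal R$ and suppose that $a=sb\neq b$. Then:
\begin{enumerate}
\item $a\not\pitchfork b$;
\item $sc=c$ for every $c$ transverse with both $a$ and $b$;
\item if $b\in B\in\mathcal C$, then $B\setminus sB=\{c\in B\mid c\not\pitchfork a\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The hyperplanes $b,a,H_s$ are distinct, since $s$ stabilizes only the last one. If $\beta$ is a root of $b$, they have the coplanar roots $\beta$, $s\beta$, $s\beta-\beta$. So no two of them are transverse, which gives (1).

In particular, a reflection stabilizes every hyperplane transverse with its own. Hence, if $c\pitchfork d$, a root of $d$ is an eigenvector of a reflection with hyperplane $c$. It is not in $c^\perp$, so it is in $c$. Thus transverse hyperplanes have orthogonal roots. In (2), a root of $c$ is therefore orthogonal to $s\beta-\beta$, and so it is fixed by $s$.

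For (3), we have $a\notin B$ by (1). Let $c\in B$. If $c\in sB$, then $c$ and $a$ are distinct elements of $sB$, so $c\pitchfork a$. Conversely, if $c\pitchfork a$, then $c\neq b$ by (1), so $c\pitchfork b$, and $c=sc\in sB$ by (2).
\end{proof}

\section{The Brauer-Chen algebra}

\subsection{Generators and relations}

We fix fields $k\subseteq K$ of characteristic zero, an element $\delta\in K$ transcendental over $k$, and scalars $\mu_s\in k$, $s\in\mathcal R$, which are constant on conjugacy classes. Put
\[
\phi_{a,b}=\sum_{s\in\mathcal R,\ sb=a}\mu_s s\in kW,
\qquad\text{so that}\qquad w\phi_{a,b}w^{-1}=\phi_{wa,wb}\quad(w\in W).
\]

\begin{remark}
The results of \cite{An} are stated for \emph{proper} fields $K$. This means that, in addition, the $\mu_s$ are non-zero, $K$ is finite over $k(\delta)$, and all subgroups of $W$ split over $k$. We use only the last condition, and only to pass from semisimple to split-semisimple.
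\end{remark}

\begin{definition}
The \emph{Brauer-Chen algebra} $\Br^K(W)$ is obtained by adjoining to $KW$ generators $e_a$, $a\in\mathcal H$, with the relations
\begin{itemize}
\item[(B1)] $e_a^2=\delta e_a$,
\item[(B2)] $we_aw^{-1}=e_{wa}$ for $w\in W$,
\item[(B3)] $re_a=e_a$ for $r\in\mathcal R$ with $H_r=a$,
\item[(B4)] $e_ae_b=e_be_a$ for $a\pitchfork b$,
\item[(B5)] $e_ae_c=\phi_{a,c}e_c$ for $a\not\pitchfork c$.
\end{itemize}
\end{definition}

For $B\in\mathcal C$ let $e_B=\prod_{b\in B}e_b$, with $e_\emptyset=1$. Any factor can be moved to the front by (B4), so
\begin{equation}\label{eq:mult}
e_ae_B=\begin{cases}
\delta e_B & \text{if } a\in B,\\
e_{B\cup\{a\}} & \text{if } a\pitchfork B,\\
\phi_{a,c}e_B & \text{if } c\in B \text{ and } a\not\pitchfork c.
\end{cases}
\end{equation}

\subsection{Admissibility}

\begin{definition}
For $B\in\mathcal C$, the set $\Rel(B)\subseteq kW$ consists of the elements
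\[
r-1\quad(r\in\mathcal R,\ H_r\in B)\qquad\text{and}\qquad
\phi_{a,c}-\phi_{a,d}\quad(a\in\mathcal H,\ c,d\in B,\ a\not\pitchfork c,\ a\not\pitchfork d).
\]
\end{definition}

We have $w\Rel(B)w^{-1}=\Rel(wB)$. By (B3) and \eqref{eq:mult},
\begin{equation}\label{eq:rel}
\Rel(B)\subseteq\Ann_{KW}(e_B):=\{x\in KW\mid xe_B=0\}.
\end{equation}

\begin{definition}
A \emph{pair} $(B,V)$ consists of $B\in\mathcal C$ and a non-zero $K\Stab(B)$-module $V$. We write $\Ind V=KW\otimes_{K\Stab(B)}V$ and $\hat V=1\otimes V$. The pair is \emph{admissible} if $\Ann_{KW}(e_B)\hat V=0$. We let $\mathcal C^K_{adm}$ be the set of those $B$ which occur in an admissible pair. Two pairs $(B,V)$ and $(B',V')$ are \emph{conjugate} if, for some $w\in W$, we have $B'=wB$ and $V'\cong w\hat V$ as $K\Stab(B')$-modules.
\end{definition}

\begin{definition}
Given $B\in\mathcal C$ and $w\in W$, let $\pi_w(x)$ be the part of $x\in KW$ supported on the coset $w\Stab(B)$. We put
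\[
\Ann_{KW}(B)=\sum_{w\in W}\pi_w\big(\Ann_{KW}(e_B)\big).
\]
This is a left ideal of $KW$, because $u\pi_w(x)=\pi_{uw}(ux)$ for $u\in W$.
\end{definition}

\section{The algebra at infinity}

\subsection{Definition and structure}

\begin{definition}
Let $F$ be $k$ or $K$. Let $S^F$ be obtained by adjoining to $FW$ orthogonal idempotents $1_B$, $B\in\mathcal C$, with sum $1$ and with $w1_Bw^{-1}=1_{wB}$. This is the skew group algebra of $W$ acting on the functions $\mathcal C\to F$, so the elements $w1_B$ form a basis of it. We define $L^F$ as the quotient of $S^F$ by the relations
\[
\Rel(B)1_B=0\qquad(B\in\mathcal C).
\]
Note that $L^K=K\otimes_kL^k$.
\end{definition}

For a pair $(B,V)$, we make $\Ind V$ an $S^K$-module as follows: $1_{wB}$ is the projection onto the summand $w\hat V$, and $1_{B'}$ acts as zero if $B'$ is outside the orbit of $B$. Since $\Rel(wB)w\hat V=w\Rel(B)\hat V$, this is an $L^K$-module exactly when $\Rel(B)\hat V=0$.

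\begin{lemma}\label{lem:L}
\leavevmode
\begin{enumerate}
\item The algebra $L^K$ is semisimple, and it is split if $K$ is proper. Its simple modules are the $\Ind V$ with $V$ simple and $\Rel(B)\hat V=0$. Two pairs give isomorphic $S^K$-modules if and only if they are conjugate.
\item Let $J_B$ be the left ideal of $KW$ generated by the $\pi_w(x)$, for $w\in W$ and $x\in\Rel(B)$. Then $L^K=\bigoplus_{B\in\mathcal C}KW1_B$, and the annihilator in $KW$ of $1_B\in L^K$ is $J_B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose one $B$ in each orbit, and representatives $w_1,\dots,w_n$ of $W/\Stab(B)$. The elements $w_ih1_Bw_j^{-1}$, $h\in\Stab(B)$, multiply like the elementary matrices $hE_{ij}$. Over all orbits they run once through the basis of $S^K$, and those from different orbits have product zero. Hence
\[
S^K\cong\prod_{B\in\mathcal C/W}\Mat_{[W:\Stab(B)]}\big(K\Stab(B)\big),
\]
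and $\Ind V$ is the module of columns $V^n$. By Maschke's theorem, $S^K$ is semisimple (and split if $K$ is proper), and its simple modules are the $\Ind V$ with $V$ simple. The claims on its quotient $L^K$ follow. Conjugate pairs give isomorphic modules. Conversely, $M=\Ind V$ determines the conjugates of $(B,V)$, which are the pairs $(B',1_{B'}M)$ with $1_{B'}M\neq0$.

(2) The subset $\{0\}\cup\bigcup_B\Rel(B)1_B$ of $S^K$ is stable under conjugation by $W$ and under right multiplication by each $1_{B'}$. So the left ideal that it generates is two-sided, and is the kernel of $S^K\to L^K$. For $x\in KW$ we have
\begin{equation}\label{eq:proj}
1_{wB}\,x\,1_B=\pi_w(x)1_B,
\end{equation}
and $1_{B'}x1_B=0$ if $B'$ is outside the orbit of $B$. The kernel is therefore $\bigoplus_BJ_B1_B$.
\end{proof}

\subsection{The relations of $\Br^K(W)$ in $L^K$}

Let $p_a=\sum_{B\ni a}1_B$. These are commuting idempotents, with $wp_aw^{-1}=p_{wa}$, and with $p_ap_c=0$ if $a\not\pitchfork c$. We define $\varepsilon_a\in L^K$ by
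\begin{equation}\label{eq:eps}
\varepsilon_a1_B=\begin{cases}
\delta 1_B & \text{if } a\in B,\\
0 & \text{if } a\pitchfork B,\\
\phi_{a,c}1_B & \text{if } c\in B \text{ and } a\not\pitchfork c.
\end{cases}
\end{equation}
The choice of $c$ does not matter, because $\Rel(B)1_B=0$.

\begin{lemma}\label{lem:g}
There is an element $g\in L^k$, commuting with $W$, such that for all $a\in\mathcal H$,
\[
\varepsilon_a=\delta p_a+p_ag(1-p_a).
\]
\end{lemma}

\begin{proof}
The element
\[
g=\sum_{B\in\mathcal C}\ \sum_{s\in\mathcal R,\ sB\neq B}\frac{\mu_s}{|B\setminus sB|}\,s1_B
\]
commutes with $W$, since conjugation permutes its terms. We multiply both sides of the claimed formula on the right by $1_B$. If $a\in B$, both give $\delta1_B$. If $a\notin B$, the right-hand side gives
\[
p_ag1_B=\sum_{s\in\mathcal R,\ a\in sB}\frac{\mu_s}{|B\setminus sB|}\,s1_B.
\]
Let $N=\{c\in B\mid c\not\pitchfork a\}$. By Lemma \ref{lem:geom}(1) and (3), the sum is over the $s$ with $s^{-1}a\in N$, and all its denominators equal $|N|$. So it is $0$ if $N$ is empty, and $|N|^{-1}\sum_{c\in N}\phi_{a,c}1_B$ otherwise. In both cases it equals $\varepsilon_a1_B$.
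\end{proof}

\begin{proposition}\label{prop:hom}
There is a homomorphism of $K$-algebras $\Phi:\Br^K(W)\to L^K$ with $\Phi(w)=w$ for $w\in W$ and $\Phi(e_a)=\varepsilon_a$ for $a\in\mathcal H$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:g} gives (B2). It also gives $p_a\varepsilon_a=\varepsilon_a$ and $\varepsilon_ap_a=\delta p_a$, whence (B1). If $H_r=a$, then $rp_a=p_a$, whence (B3). For $a\not\pitchfork c$, the same lemma and \eqref{eq:eps} give
\begin{equation}\label{eq:block}
p_agp_c=\varepsilon_ap_c=\phi_{a,c}p_c=p_a\phi_{a,c}.
\end{equation}
Multiplying the middle equality on the right by $\varepsilon_c$, we get (B5).

For (B4), let $a\pitchfork b$ and $B\in\mathcal C$. We show that $\varepsilon_a\varepsilon_b1_B=\varepsilon_b\varepsilon_a1_B$.

\smallskip
\emph{Case 1: no $c\in B$ satisfies both $c\not\pitchfork a$ and $c\not\pitchfork b$.}
Write $\varepsilon_a1_B=x1_B$ and $\varepsilon_b1_B=y1_B$ as in \eqref{eq:eps}. Either $x$ is a scalar, or $x=\phi_{a,c}$ with $c\in B$ and $c\not\pitchfork a$. In the latter case $c\neq b$, so $c\pitchfork b$, and the reflections occurring in $x$ stabilize $b$ by Lemma \ref{lem:geom}(2). Thus $x$ commutes with $p_b$ and $\varepsilon_b$. Likewise $y$ commutes with $\varepsilon_a$, and so
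\[
\varepsilon_a\varepsilon_b1_B=yx1_B,\qquad \varepsilon_b\varepsilon_a1_B=xy1_B.
\]
If $x$ or $y$ is a scalar, we are done. Otherwise $x=\phi_{a,c}$ and $y=\phi_{b,d}$, with $d\in B$ and $d\pitchfork a$. Then $d\neq c$, so $d\pitchfork c$. The reflections occurring in $x$ therefore stabilize $d$ as well as $b$, and so they commute with $y$.

Every $B$ containing $b$ falls under this case. Since $x$ commutes with $p_b$, summing over these $B$ gives
\begin{equation}\label{eq:stable}
\varepsilon_ap_b=p_b\varepsilon_ap_b.
\end{equation}

\emph{Case 2: some $c\in B$ satisfies $c\not\pitchfork a$ and $c\not\pitchfork b$.}
As $g$ commutes with $\phi_{b,c}\in kW$, equation \eqref{eq:block} yields
\begin{equation}\label{eq:key}
p_bg\,(p_bgp_c)=p_bg\,\phi_{b,c}\,p_c=p_b\,\phi_{b,c}\,gp_c=(p_bgp_c)\,gp_c.
\end{equation}
Put $q=p_ap_b$. By \eqref{eq:stable} and Lemma \ref{lem:g}, we have $\varepsilon_ap_b=q(\delta-gq+gp_b)$. Using \eqref{eq:block}, and then \eqref{eq:key} multiplied on the left by $p_a$, we obtain
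\[
\varepsilon_a\varepsilon_bp_c=\varepsilon_ap_b\,gp_c=q(\delta-gq+gp_b)gp_c=q(\delta-gq+gp_c)gp_c.
\]
The last expression is symmetric in $a$ and $b$. Since $1_B=p_c1_B$, this completes the proof.
\end{proof}

\subsection{The isomorphism}

\begin{theorem}\label{th:iso}
The homomorphism $\Phi:\Br^K(W)\to L^K$ is an isomorphism.
\end{theorem}

\begin{proof}
Both algebras and $\Phi$ are defined over $k(\delta)$, so we may assume that $K=k(t)$, where $t=\delta^{-1}$. Put $f_a=te_a$ and $f_B=t^{|B|}e_B$. Let $\Lambda$ be the $k[t]$-subalgebra of $\Br^K(W)$ generated by $W$ and the $f_a$. By (B2) and \eqref{eq:mult}, the $k[t]$-span of the elements $wf_B$, $B\in\mathcal C$, is stable under left multiplication by these generators. It contains $1$, so it equals $\Lambda$. Thus $\Lambda$ is a finitely generated torsion-free $k[t]$-module, and hence is free. As it spans $\Br^K(W)$ over $K$,
\[
\dim_K\Br^K(W)=\dim_k\Lambda/t\Lambda.
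\]
For any subset $B\subseteq\mathcal H$ put
\[
z_B=\prod_{a\in B}f_a\prod_{a\notin B}(1-f_a)\in\Lambda,
\]
each product being taken in some fixed order.

In $\Lambda/t\Lambda$, the $f_a$ are idempotent by (B1), and $f_af_c=0=f_cf_a$ for $a\not\pitchfork c$ by (B5). Together with (B4), this shows that they all commute. So, modulo $t$, the $z_B$ are orthogonal idempotents with sum $1$, they vanish for $B\notin\mathcal C$, and they satisfy $wz_Bw^{-1}=z_{wB}$ and $f_a=\sum_{B\ni a}z_B$. Also $\Rel(B)z_B=0$ for $B\in\mathcal C$, by \eqref{eq:rel}. Hence $w1_B\mapsto wz_B$ defines a surjection $L^k\to\Lambda/t\Lambda$, and
\[
\dim_K\Br^K(W)\leq\dim_kL^k=\dim_KL^K.
\]

It remains to see that $\Phi$ is surjective. By Lemma \ref{lem:g}, $\Phi(f_a)=p_a+t\,p_ag(1-p_a)$. So, for $B\in\mathcal C$, the element $\Phi(wz_B)$ is a polynomial in $t$ with coefficients in $L^k$, and its constant term is
\[
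w\prod_{a\in B}p_a\prod_{a\notin B}(1-p_a)=w1_B.
\]
Choose a basis of $L^k$ among the $w1_B$. In this basis, the matrix of the corresponding elements $\Phi(wz_B)$ has entries in $k[t]$ and is the identity at $t=0$. Its determinant is therefore non-zero, and these elements span $L^K$.
\end{proof}

\section{Simple modules and semisimplicity}

We now obtain the results of \cite{An} by transporting Lemma \ref{lem:L} along $\Phi$.

\subsection{The simple modules of $\Br^K(W)$}

\begin{theorem}[Andreou]\label{th:simple}
\leavevmode
\begin{enumerate}
\item A pair $(B,V)$ is admissible if and only if $\Rel(B)\hat V=0$. In that case, the $KW$-module $\Ind V$ extends to a $\Br^K(W)$-module $(B|V)$ in which, for $w\in W$ and $v\in w\hat V$,
\[
e_av=\begin{cases}
\delta v & \text{if } a\in wB,\\
0 & \text{if } a\pitchfork wB,\\
\phi_{a,c}v & \text{if } c\in wB \text{ and } a\not\pitchfork c.
\end{cases}
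\]
\item Up to isomorphism, the simple $\Br^K(W)$-modules are exactly the $(B|V)$ with $(B,V)$ admissible and $V$ simple. If $K$ is proper, they are absolutely irreducible.
\item For any two admissible pairs, $(B|V)\cong(B'|V')$ if and only if the pairs are conjugate.
\end{enumerate}
\end{theorem}

\begin{proof}
An admissible pair satisfies $\Rel(B)\hat V=0$ by \eqref{eq:rel}. Conversely, if $\Rel(B)\hat V=0$, then $\Ind V$ is an $L^K$-module. Let $(B|V)$ be its pull-back along $\Phi$; the stated formula is \eqref{eq:eps}. Since $e_B$ acts on $\hat V$ as the non-zero scalar $\delta^{|B|}$, every $x\in KW$ with $xe_B=0$ kills $\hat V$. This proves (1). Parts (2) and (3) follow from Theorem \ref{th:iso} and Lemma \ref{lem:L}(1).
\end{proof}

\subsection{Semisimplicity and dimension}

\begin{theorem}[Andreou]\label{th:semisimple}
The algebra $\Br^K(W)$ is semisimple, and it is split if $K$ is proper. Moreover,
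\[
\dim_K\Br^K(W)=\sum_{B\in\mathcal C}\dim_K\big(KW/\Ann_{KW}(B)\big)
=\sum_{B\in\mathcal C^K_{adm}}\dim_K\big(KW/\Ann_{KW}(B)\big).
\]
\end{theorem}

\begin{proof}
Theorem \ref{th:iso} and Lemma \ref{lem:L} give the first assertion, and show that the dimension is $\sum_B\dim_K(KW/J_B)$. By \eqref{eq:rel}, the left ideal $\Ann_{KW}(B)$ contains $J_B$. Conversely, if $x\in KW$ and $xe_B=0$, then $\delta^{|B|}x1_B=\Phi(xe_B)1_B=0$ in $L^K$. By \eqref{eq:proj} we get $\pi_w(x)1_B=0$, that is, $\pi_w(x)\in J_B$, for all $w\in W$. Hence $J_B=\Ann_{KW}(B)$.

Finally, if the term indexed by $B$ is non-zero, then $1_B\neq0$ in the semisimple algebra $L^K$, so $1_B$ does not vanish on some simple module. That module is of the form $(B|V)$, and so $B\in\mathcal C^K_{adm}$.
\end{proof}

\begin{example}
Let $W=S_4$ and $\mu_s=1$. The set $\mathcal C$ consists of the empty set, six singletons and three sets of size two. For $B=\{H_{(12)}\}$, the relations of $L^K$ say that $(12)$ fixes $1_B$. For $B=\{H_{(12)},H_{(34)}\}$, they say that $(12)$, $(34)$, $(13)(24)$ and $(14)(23)$ fix $1_B$, and these elements generate $\Stab(B)$. Hence
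\[
\Br^K(S_4)\cong KS_4\times\Mat_6(KS_2)\times\Mat_3(K).
\]
The dimension is $24+72+9=105$, the number of Brauer diagrams on four strands.
\end{example}

\end{document}
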